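\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\norm}[1]{\lVert{#1}\rVert}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Hinf}{\mathcal{H}_\infty}
\DeclareMathOperator*{\conv}{conv}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\proj}{proj}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\title{Global Convergence of Direct Policy Search for $\Hinf$ Control\\ with Model Uncertainty: A Benign Landscape over Nonlinear Policies}
\author{Claude}
\date{Autonomous unpublished manuscript}

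\begin{document}
\maketitle

\begin{abstract}
The known global convergence guarantees for direct policy search in $\Hinf$ control concern linear policies for a single linear plant, and they rest on the linear matrix inequality (LMI) reformulation of that problem. This paper treats state-feedback $\Hinf$ synthesis when the plant matrices vary arbitrarily in time within a compact convex set. This model covers polytopic uncertainty and sector-bounded nonlinearities. Linear policies are then suboptimal, and the LMIs are conservative. We prove that the landscape is benign once nonlinear policies are allowed. The exact worst-case cost satisfies a gradient dominance inequality with dimension-free constants, and every Clarke stationary point in the space of $C^1$ homogeneous policies is optimal among all causal controllers. The proof uses the fact that, on nearly worst-case trajectories, the current state reveals the last disturbance. We then give a form of Goldstein's subgradient method that adds one residual layer to the policy per iteration. It keeps every iterate robustly stabilizing and reaches the global optimum to any prescribed accuracy. A model-free variant finds an $\epsilon$-optimal controller from $\epsilon^{-O(n_x+n_u)}$ cost evaluations, and we show that an exponent linear in $n_x$ is necessary.
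\end{abstract}

\section{Introduction}

Much of the theory of policy optimization in reinforcement learning (RL) has been built on benchmarks from linear control, beginning with the linear quadratic regulator \cite{fazel}. For robust control, Guo and Hu \cite{guohu} proved that the nonsmooth state-feedback $\Hinf$ cost has no spurious Clarke stationary points and that Goldstein's subgradient method \cite{goldstein} finds its global minimum. Later work established weak convexity and a weak Polyak--\L{}ojasiewicz inequality \cite{watanabe}, a zeroth-order complexity bound for the optimality gap \cite{wangtang}, and global optimality of nondegenerate stationary points under output feedback \cite{tangzheng,ecl,soleymani}. All of these global results have one linear plant and linear policies, and all of them use a change of variables that turns the synthesis problem into an exact LMI. Robust control, however, is mainly concerned with plants that are uncertain or nonlinear, and RL mainly uses nonlinear policies. Guo and Hu asked for a general theory of direct policy search for robust synthesis, and for an extension to nonlinear settings. They also cautioned that global optimality might be out of reach there.

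We study this question for state feedback under time-varying model uncertainty. At each step an adversary chooses a disturbance and a pair $(A_t,B_t)$ from a given set, and the controller observes only the state. The objective is the worst-case $\ell_2$ gain. The usual LMIs give only an upper bound on the optimal gain \cite{boyd}, and nonlinear feedback can strictly outperform linear feedback \cite{bm}. Hence the argument of \cite{guohu} does not apply, and a search over linear gains can stop at a suboptimal controller (Section~\ref{sec:ex}). We make three contributions.
\begin{enumerate}
\item We prove gradient dominance for the exact cost over nonlinear static policies (Theorem~\ref{thm:land}). In particular, a Clarke stationary point in the space of $C^1$ homogeneous policies is optimal among all causal controllers. The uncertainty need not be small, and no discounting, exploration or quadratic certificate is involved.
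\item We give a form of Goldstein's method that preserves robust stability and converges geometrically to any prescribed neighborhood of the optimal cost (Theorem~\ref{thm:gold}). A variant uses only cost values, and its complexity is polynomial in the number of parameters of one layer (Theorem~\ref{thm:zo}).
\item With features that do not depend on the plant, this variant needs $\epsilon^{-O(n_x+n_u)}$ bits of cost information (Corollary~\ref{cor:univ}). Every deterministic method needs at least of order $\epsilon^{-(n_x-2)/2}$ bits (Theorem~\ref{thm:low}).
\end{enumerate}

It remains to place these results among earlier ones. When the uncertainty set is known, the problem can be approached by dynamic programming with convex Lyapunov functions \cite{blanchini,bmiani}. That theory does not describe the stationary points of the cost, whose natural storage functions are nonconvex for general policies. Global results for policy gradient on nonlinear plants have been obtained for small perturbations of linear systems \cite{qu,han}, and those for robust Markov decision processes \cite{whp} use finite state spaces and discounting. We borrow several ideas: the required supply of Willems \cite{willems}, conjugate and composite Lyapunov functions \cite{goebel,hulin}, the differentiability argument behind Mather's graph theorem \cite{mather}, weak convexity of $\Hinf$ costs \cite{watanabe}, and residual policy updates \cite{silver}. Our descent direction is a nonlinear counterpart of the one in \cite[Lemma 3]{guohu}.

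\section{Problem Formulation and Preliminaries}

\subsection{Notation}
We write $|\cdot|$ for the Euclidean norm, and $\norm{\cdot}$ and $\langle\cdot,\cdot\rangle$ for the $\ell_2$ norm and inner product of finite sequences. The two blocks of $d\in\R^{n_x+n_u}$ are $d^x$ and $d^u$. A map $f$ is \emph{homogeneous} if $f(tv)=tf(v)$ for all $t\ge0$, and \emph{$2$-homogeneous} if $f(tv)=t^2f(v)$. For homogeneous $f$ we put $\norm{f}_\infty=\sup_{|v|=1}|f(v)|$. A map applied to a sequence acts term by term.

\subsection{Problem statement: $\Hinf$ state-feedback synthesis under model uncertainty}

Let $z_t=(x_t,u_t)$ collect the state and the input. The plant is
\begin{equation}\label{eq:plant}
x_t=M_tz_{t-1}+w_t,\qquad M_t=[A_t\ \ B_t]\in\cM,\qquad z_0=0,
\end{equation}
with stage cost $\ell(z_t)=x_t^\tp Qx_t+u_t^\tp Ru_t$. For a sequence $z$ we write $\ell(z)=\sum_t\ell(z_t)$. A \emph{policy} $\Pi$ is any sequence of maps $u_t=\Pi_t(x_1,\dots,x_t)$. A \emph{run} of $\Pi$ is a finite closed-loop trajectory $\rho=(z_t,w_t,M_t)_{t=1}^T$. The cost $J(\Pi)$ is the least $\gamma\in[0,\infty]$ such that
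\[
\ell(z)\le\gamma^2\norm{w}^2\qquad\text{for every run of }\Pi .
\]
We call $\Pi$ \emph{robustly stabilizing} if $J(\Pi)<\infty$. We mostly work with $F=J^2$, and we put $J^*=\inf_\Pi J(\Pi)$ and $F^*=(J^*)^2$.

\begin{assumption}\label{as:1}
The weights $Q$ and $R$ are positive definite, $\cM$ is nonempty, compact and convex, and a robustly stabilizing policy exists.
\end{assumption}

Assumption~\ref{as:1} is in force throughout. If $\cM$ is a single point, this is the problem of \cite{guohu}. The model also contains the uncertain nonlinear plants
\[
x_t=Ax_{t-1}+Bu_{t-1}+\textstyle\sum_ib_i\,\psi_{i,t}(c_i^\tp z_{t-1})+w_t,\qquad|\psi_{i,t}(y)|\le|y|.
\]
Indeed, the worst case over all such $\psi_{i,t}$ is the cost for $\cM=\{[A\ B]+\sum_i\theta_ib_ic_i^\tp:|\theta_i|\le1\}$.

Fix $\lambda,\Lambda,\mu>0$ such that $\lambda|z|^2\le\ell(z)\le\Lambda|z|^2$ and every $M\in\cM$ has operator norm at most $\mu$. Runs of length one show that $F^*\ge\lambda$. We also fix a number $\bar\gamma\ge J^*$, which will bound the cost of the current policy. The letters $C$ and $c$ denote large and small positive constants that depend only on $(\lambda,\Lambda,\mu,\bar\gamma)$. They may change from line to line, and they do not depend on the dimensions.

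\subsection{Direct policy search: The nonsmooth structure of the cost}

Since $w_t$ is free, every state sequence occurs in a run, together with every sequence $(M_t)$. This lets us compare two policies run by run. Given a run $\rho$ and a sequence $d=(d_t)_{t=1}^T$ in $\R^{n_x+n_u}$, put $d_0=0$ and $(Ed)_t=d_t^x-M_td_{t-1}$. Then $w=Ez$ and $\norm{Ed}\le(1+\mu)\norm d$. For $w\ne0$ define
\[
\Phi_\rho(d)=\frac{\ell(z+d)}{\norm{E(z+d)}^2},\qquad
\mathbb B_\rho=\Big\{d:\norm d\le\frac{\norm w}{2(1+\mu)}\Big\}.
\]
Let $J(\Pi)\le\bar\gamma$. Then $\norm z\le\bar\gamma\lambda^{-1/2}\norm w$ on every run, so runs with $w=0$ vanish and can be ignored. Moreover $F(\Pi)=\sup_\rho\Phi_\rho(0)$.

\begin{lem}\label{lem:smooth}
For every run of a policy with $J\le\bar\gamma$, we have $\norm{\nabla\Phi_\rho}\le C/\norm w$ and $\norm{\nabla^2\Phi_\rho}\le C/\norm w^2$ on $\mathbb B_\rho$.
\end{lem}
\begin{proof}
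Rescale $z,w,d$ so that $\norm w=1$. On $\mathbb B_\rho$, the numerator and the denominator are quadratics whose values and derivatives are bounded by $C$, and the denominator is at least $1/4$.
\end{proof}

The problem is invariant under scaling, so it is natural to use homogeneous static policies $u_t=\pi(x_t)$. Let $\cP$ be the Banach space of homogeneous maps $\pi:\R^{n_x}\to\R^{n_u}$ with $\norm\pi_\infty<\infty$. Let $\cP_1$ consist of those that are $C^1$ away from the origin, with the $C^1$ norm on the unit sphere. Linear gains lie in $\cP_1$, and ReLU networks without biases are Lipschitz elements of $\cP$. In either space, $\pi$ is \emph{Clarke stationary} \cite{clarke} if
\[
F^\circ(\pi;\nu):=\limsup_{\pi'\to\pi,\ t\downarrow0}\frac{F(\pi'+t\nu)-F(\pi')}{t}\ge0
\]
for every direction $\nu$ in that space. Since $J\ge\sqrt\lambda$, using $J$ in place of $F$ gives the same notion. Put $r_0=\sqrt\lambda/(4(1+\mu)\bar\gamma)$.

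\begin{prop}\label{prop:reg}
Let $\pi\in\cP$ and $J(\pi)\le\bar\gamma$. On the $\norm\cdot_\infty$-ball of radius $r_0$ around $\pi$, the function $F$ is $C$-Lipschitz, and $t\mapsto F(\pi'+t\nu)+Ct^2\norm\nu_\infty^2$ is convex along every segment. The directional derivative $F'(\pi;\nu)$ exists and equals $F^\circ(\pi;\nu)$.
\end{prop}
\begin{proof}
The runs of $\pi+\nu$ are the sequences $z+d$, where $z$ is a run of $\pi$ and $d_t=(0,\nu(x_t))$. We have $\norm d\le\bar\gamma\lambda^{-1/2}\norm\nu_\infty\norm w$. So $F(\pi+\nu)=\sup_\rho\Phi_\rho(d)$, and Lemma~\ref{lem:smooth} gives the first two claims and the existence of $F'$. By convexity, for $t\le t_0$ the difference quotient at $\pi'$ is at most the quotient with step $t_0$ plus $Ct_0\norm\nu_\infty^2$. Letting $\pi'\to\pi$ and then $t_0\to0$ gives $F^\circ\le F'$. The reverse inequality always holds.
\end{proof}

For $\mathcal V=\cP$ or $\cP_1$ we define the \emph{slope}
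\[
s(\pi,\mathcal V)=\sup\{-F'(\pi;\nu):\nu\in\mathcal V,\ \norm\nu_\infty\le1\}.
\]
By Proposition~\ref{prop:reg}, the slope vanishes exactly at the Clarke stationary points.

\subsection{Goldstein subdifferential}

For a Lipschitz function $f$ on an open subset of $\R^N$ containing the ball $\{|a|\le\delta\}$, the Goldstein subdifferential at the origin is $\partial_\delta f(0)=\conv\bigcup_{|a|\le\delta}\partial_Cf(a)$. Here $\partial_C$ is the Clarke subdifferential.

\begin{prop}[\cite{goldstein}]\label{prop:gold}
If the element $g$ of least norm in $\partial_\delta f(0)$ is nonzero, then $f(-\delta g/|g|)\le f(0)-\delta|g|$.
\end{prop}

\section{Optimization Landscape under Model Uncertainty}

We first encode the optimal controller in a form that can be tested against the runs of any other policy.

\begin{lem}\label{lem:cert}
\emph{(a)} There is a homogeneous map $Z:\R^{n_x}\to\R^{n_x+n_u}$, Lipschitz with constant $F^*/\lambda$, such that for all finite sequences $(w_t)$ in $\R^{n_x}$ and $(M_t)$ in $\cM$,
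\begin{equation}\label{eq:cert}
\ell(Z(w))\le F^*\big(2\langle w,EZ(w)\rangle-\norm w^2\big).
\end{equation}
\emph{(b)} For every $\gamma_1>J^*$ there are a continuous $\pi_1\in\cP$ and a convex $2$-homogeneous function $V_1$, with $\lambda|x|^2\le V_1(x)\le\gamma_1^2|x|^2$, such that $z_1(x)=(x,\pi_1(x))$ satisfies
\begin{equation}\label{eq:diss}
\ell(z_1(x))+V_1(Mz_1(x)+w)\le V_1(x)+\gamma_1^2|w|^2\qquad\text{for all }x,\ w\text{ and }M\in\cM .
\end{equation}
\end{lem}

The proof is in Section~\ref{app:cert}. Summing \eqref{eq:diss} along a run gives $J(\pi_1)\le\gamma_1$. By Proposition~\ref{prop:reg} and smoothing, it follows that $\inf_{\cP_1}J=J^*$, so smooth static policies lose nothing.

The next lemma is the basic estimate of the paper. It says that moving each point $z_t$ of a run in the direction $Z(w_t)$ lowers the cost. The disturbance $w_t$ is not observed, but an estimate of it is enough, and the estimate may be poor on runs that are far from the worst case.

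\begin{lem}\label{lem:descent}
Let $\rho$ be a run of a policy with cost $\gamma\le\bar\gamma$, and put $\sigma=\gamma^2-\Phi_\rho(0)\ge0$. Let $\alpha\ge1$, $\eta\ge0$ and $0<\tau\le c/(\alpha+\eta)$. If
\begin{equation}\label{eq:hyp}
\norm{d-\tau Z(w)}\le\tau(\alpha\sqrt\sigma+\eta)\norm w,
\end{equation}
then $d\in\mathbb B_\rho$ and
\[
\Phi_\rho(d)\le\gamma^2-\tau(\gamma^2-F^*)+C\tau\eta+C\alpha^2\tau^2 .
\]
\end{lem}
\begin{proof}
For small $c$ we have $\tau\le1/2$, and both $d$ and $\tau Z(w)$ lie in $\mathbb B_\rho$. Write $\Phi=\Phi_\rho(0)>0$ and $z'=Z(w)$, and let $\ell(\cdot,\cdot)$ be the bilinear form of $\ell$. Then
\[
\norm w^2\langle\nabla\Phi_\rho(0),z'\rangle=2\ell(z,z')-2\Phi\langle w,Ez'\rangle .
\]
By Young's inequality and by \eqref{eq:cert}, respectively,
\[
2\ell(z,z')\le\frac{F^*}{\Phi}\ell(z)+\frac{\Phi}{F^*}\ell(z'),\qquad
2\Phi\langle w,Ez'\rangle\ge\frac{\Phi}{F^*}\ell(z')+\Phi\norm w^2 .
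\]
Since $\ell(z)=\Phi\norm w^2$, we obtain $\langle\nabla\Phi_\rho(0),z'\rangle\le F^*-\Phi$. Lemma~\ref{lem:smooth} and \eqref{eq:hyp} now give
\[
\Phi_\rho(d)\le(1-\tau)\Phi+\tau F^*+C\tau^2+C\tau(\alpha\sqrt\sigma+\eta).
\]
Finally, $(1-\tau)\Phi\le(1-\tau)\gamma^2-\sigma/2$ and $C\tau\al�sqrt\sigma\le\sigma/2+C^2\alpha^2\tau^2/2$.
\end{proof}

A static policy sees only $x_t$, and in general $x_t$ does not determine $w_t$. For a $C^1$ policy, however, it nearly does so on the runs that matter.

\begin{lem}\label{lem:est}
Let $\pi\in\cP_1$ and $\gamma=J(\pi)\le\bar\gamma$. There are a constant $C_\pi$ and a function $\omega$, with $\omega(r)\ge r$ and $\omega(r)\to0$ as $r\to0$, that have the following property. For every $r\in(0,1/2)$ there is a continuous homogeneous $W:\R^{n_x}\to\R^{n_x}$ with $\norm W_\infty\le1$ such that, on every run of $\pi$,
\[
\norm{W(x)-w}\le C_\pi\Big(r^{-1}\sqrt{\gamma^2-\Phi_\rho(0)}+\omega(r)\Big)\norm w .
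\]
\end{lem}

The proof is in Section~\ref{app:est}, and the idea is as follows. At a state on a worst-case run, the preceding transition bounds the storage function from above by a paraboloid with gradient $2\gamma^2w_t$. The following transition bounds it from below by a $C^1$ function. So the storage function is differentiable there, and its gradient determines $w_t$.

For policies that are not differentiable we use a second construction, proved in Section~\ref{app:graph}.

\begin{lem}\label{lem:graph}
Let $\pi\in\cP$, $J^*<\gamma_1<J(\pi)\le\bar\gamma$ and $\tau\in(0,1/2]$. There is $\pi_\tau\in\cP$ with $F(\pi_\tau)\le(1-\tau)F(\pi)+\tau\gamma_1^2$ such that for every $y$ there is an $x$ with
\[
|x-y|+|\pi(x)-\pi_\tau(y)|\le C\tau|y| .
\]
\end{lem}

So every suboptimal policy in $\cP$, even a discontinuous one, is improved by a small displacement of its graph. We can now state the main result of this section.

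\begin{thm}\label{thm:land}
Let $\pi\in\cP$ be Lipschitz with constant $L$, and let $J(\pi)\le\bar\gamma$.
\begin{enumerate}
\item[(a)] We have $F(\pi)-F^*\le C(1+L)\,s(\pi,\cP)$.
\item[(b)] If $\pi\in\cP_1$, then $F(\pi)-F^*\le(F^*/\lambda)(1+L)\,s(\pi,\cP_1)$.
\end{enumerate}
In particular, every Clarke stationary point in $\cP_1$, and every Lipschitz Clarke stationary point in $\cP$, is optimal among all causal policies.
\end{thm}
\begin{proof}
(a) Assume $F(\pi)>F^*$, take $\pi_\tau$ from Lemma~\ref{lem:graph}, and put $\nu=\pi_\tau-\pi$. Then $\norm\nu_\infty\le C(1+L)\tau$. For small $\tau$, Proposition~\ref{prop:reg} gives
\[
-s(\pi,\cP)\norm\nu_\infty\le F'(\pi;\nu)\le F(\pi_\tau)-F(\pi)+C\norm\nu_\infty^2
\le-\tau(F(\pi)-\gamma_1^2)+C(1+L)^2\tau^2 .
\]
Divide by $\tau$, let $\tau\to0$, and then let $\gamma_1\downarrow J^*$.

(b) Fix $r$, take $W$ from Lemma~\ref{lem:est}, and put
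\[
D=Z\circ W,\qquad\nu_0(x)=D^u(x)-\nabla\pi(x)D^x(x),\qquad\nu_0(0)=0.
\]
The map $\nu_0$ is continuous and homogeneous, and $\norm{\nu_0}_\infty\le(F^*/\lambda)(1+L)$. Choose $\nu\in\cP_1$ with $\norm{\nu-\nu_0}_\infty\le r$. The maps $\nabla\pi$ and $\nu$ are uniformly continuous near the unit sphere. Hence, for all small $\tau$ and all $x$,
\[
\big|(\pi+\tau\nu)(x+\tau D^x(x))-\pi(x)-\tau D^u(x)\big|\le2r\tau|x| .
\]
If $\tau\norm D_\infty\le1/2$, then every $y$ has the form $x+\tau D^x(x)$. This follows from Brouwer's theorem, applied to $x\mapsto y-\tau D^x(x)$ on the ball of radius $2|y|$.

Consequently, every run of $\pi+\tau\nu$ has the form $z+d$, where $z$ is a run of $\pi$ with the same matrices $M_t$ and $|d_t-\tau Z(W(x_t))|\le2r\tau|x_t|$. Since $Z$ is Lipschitz, Lemma~\ref{lem:est} shows that \eqref{eq:hyp} holds with $\alpha=C_\pi/r$ and $\eta=C_\pi\omega(r)$, after enlarging $C_\pi$. Lemma~\ref{lem:descent} yields
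\[
F(\pi+\tau\nu)\le F(\pi)-\tau(F(\pi)-F^*)+C\,C_\pi\,\tau\omega(r)+C\,C_\pi^2\,\tau^2/r^2 .
\]
Letting $\tau\to0$, we obtain
\[
F(\pi)-F^*-C\,C_\pi\,\omega(r)\le-F'(\pi;\nu)\le s(\pi,\cP_1)\big((F^*/\lambda)(1+L)+r\big).
\]
Now let $r\to0$.
\end{proof}

The proof does not use the convexity of $\cM$. Theorem~\ref{thm:land} therefore also covers switched systems with finitely many unobserved modes. It concerns stationarity in function space, and it makes no claim about the weights of a network of fixed size.

\section{Global Convergence of Direct Policy Search under Model Uncertainty}

By Theorem~\ref{thm:land}, a sequence of static policies with bounded costs, bounded Lipschitz constants and vanishing slopes is minimizing. A descent method could, however, produce rougher and rougher policies. In this section we remove all regularity conditions by letting each update look at the last transition. The search directions then lie in one fixed finite-dimensional space.

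\subsection{Global convergence and complexity of Goldstein's subgradient method}

\begin{defn}[Residual layer]
Let $D:\R^{n_x+n_u}\times\R^{n_x}\to\R^{n_x+n_u}$ be homogeneous, and suppose that $D^x(z,\cdot)$ is $\frac12$-Lipschitz for every $z$. For a policy $\Pi$, the policy $\Pi\diamond D$ stores $\hat z_t=(\hat x_t,\hat u_t)$, starting from $\hat z_0=0$. On observing $x_t$, it computes $\hat x_t$, $\hat u_t$ and $u_t$ from
\[
\hat x_t+D^x(\hat z_{t-1},\hat x_t)=x_t,\qquad
\hat u_t=\Pi_t(\hat x_1,\dots,\hat x_t),\qquad
u_t=\hat u_t+D^u(\hat z_{t-1},\hat x_t).
\]
\end{defn}

The first equation has a unique solution by the contraction principle. Thus a layer corrects the observation passed to $\Pi$ and the action returned by $\Pi$. We have $\Pi\diamond0=\Pi$. The runs of $\Pi\diamond D$ are exactly the sequences $z+d$, where $z$ is a run of $\Pi$ with the same $M_t$ and
\begin{equation}\label{eq:layer}
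d_t=D(z_{t-1},x_t),\qquad\text{so that}\qquad\norm d\le\sqrt2\,\norm D_\infty\norm z .
\end{equation}

The smallest disturbance that explains a transition from $z$ to $x$ is
\[
e(z,x)=x-\proj_{\cM z}(x),
\]
where $\cM z=\{Mz:M\in\cM\}$ is compact and convex. We will show that $Z\circ e$ is a descent direction at every suboptimal policy. This map does not depend on the policy, so one fixed family of features can approximate it.

\begin{defn}[Features]\label{def:feat}
Let $B\ge1$, $\kappa\ge1$ and $\eta\in[0,1]$. A linear family $(D_a)_{a\in\R^N}$ of homogeneous maps is \emph{$(B,\kappa,\eta)$-complete} if
\begin{enumerate}
\item[(i)] $\norm{D_a}_\infty\le|a|$, and $D_a^x(z,\cdot)$ is $\kappa|a|$-Lipschitz, for all $a$ and $z$;
\item[(ii)] there is $a^*$ with $|a^*|\le B$ and $\norm{D_{a^*}-Z\circ e}_\infty\le\eta$.
\end{enumerate}
\end{defn}

The algorithms below do not know $a^*$. The next lemma, proved in Section~\ref{app:feat}, supplies complete features that depend only on the dimensions and on a mesh size.

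\begin{lem}\label{lem:feat}
For $h\in(0,c]$ there is an explicit family, independent of the plant, that is $(C\sqrt{N_0},\,3N_0/h,\,C\sqrt h)$-complete. Here $N_0\le(3/h)^{2n_x+n_u}$ and $N=(n_x+n_u)N_0$.
\end{lem}

Fix a $(B,\kappa,\eta)$-complete family. For $J(\Pi)\le\bar\gamma$ and $|a|\le r_0$, put $f_\Pi(a)=\sup_\rho\Phi_\rho(d)$, where $d$ is given by \eqref{eq:layer} with $D=D_a$. The choice of $r_0$ ensures $d\in\mathbb B_\rho$. If also $|a|\le1/(2\kappa)$, then
\[
f_\Pi(a)=F(\Pi\diamond D_a).
\]

\begin{lem}\label{lem:star}
Let $J(\Pi)\le\bar\gamma$. On $\{|a|\le r_0\}$, the function $f_\Pi$ is $C$-Lipschitz and $f_\Pi+C_0|\cdot|^2$ is convex, where $C_0$ depends only on $(\lambda,\Lambda,\mu,\bar\gamma)$. For $0<\tau\le c/B$,
\begin{equation}\label{eq:star}
f_\Pi(\tau a^*)\le F(\Pi)-\tau\big(F(\Pi)-F^*\big)+C\tau\eta+C\tau^2 .
\end{equation}
\end{lem}
\begin{proof}
The sequence $d$ is linear in $a$, and $\norm d\le C|a|\norm w$. So the first two claims follow from Lemma~\ref{lem:smooth}.

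Let $\gamma=J(\Pi)$, fix a run, and put $e_t=e(z_{t-1},x_t)$. Choosing matrices that attain the projections gives a run with the same states and inputs and with disturbance $(e_t)$. Hence $\ell(z)\le\gamma^2\norm e^2$. The variational inequality for the projection gives $e_t^\tp(w_t-e_t)\ge0$. Therefore
\[
\norm{w-e}^2\le\norm w^2-\norm e^2\le\frac{\gamma^2-\Phi_\rho(0)}{\gamma^2}\norm w^2
\le\frac{\gamma^2-\Phi_\rho(0)}{\lambda}\norm w^2 .
\]
For $a=\tau a^*$ we also have $\norm{d-\tau Z(e)}\le\sqrt2\,\tau\eta\norm z\le C\tau\eta\norm w$. Since $Z$ is Lipschitz, \eqref{eq:hyp} holds with $\alpha=C$ and with $C\eta$ in place of $\eta$. Apply Lemma~\ref{lem:descent} and take the supremum over runs.
\end{proof}

As in \cite{fazel,guohu}, we assume that a (robustly) stabilizing initial policy $\Pi^0$ is available, and we take $\bar\gamma^2\ge F(\Pi^0)+1$. No other condition is placed on $\Pi^0$. Goldstein's method is the iteration
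\begin{equation}\label{eq:gold}
\Pi^{k+1}=\Pi^k\diamond D_{a_k},\qquad a_k=-\delta\,g_k/|g_k|,
\end{equation}
where $g_k$ is the element of least norm in $\partial_\delta f_{\Pi^k}(0)$. If $g_k=0$ we set $a_k=0$.

\begin{thm}\label{thm:gold}
Let $0<\delta\le\min\{c,1/(2\kappa)\}$. Every policy with $J(\Pi)\le\bar\gamma$ satisfies
\begin{equation}\label{eq:pl}
F(\Pi)-F^*\le B\dist\big(0,\partial_\delta f_\Pi(0)\big)+C\big(\eta+B\sqrt\delta\big).
\end{equation}
The iterates \eqref{eq:gold} are robustly stabilizing, their costs are nonincreasing, and
\[
F(\Pi^k)-F^*\le(1-\delta/B)^k\big(F(\Pi^0)-F^*\big)+C\big(\eta+B\sqrt\delta\big).
\]
\end{thm}
\begin{proof}
Let $|a|\le\delta$, $g\in\partial_Cf_\Pi(a)$ and $|b|\le r_0$. By Lemma~\ref{lem:star},
\[
f_\Pi(b)\ge f_\Pi(a)+g^\tp(b-a)-C_0|b-a|^2\ge F(\Pi)+g^\tp b-C\delta-C|b|^2 .
\]
The last expression is affine in $g$, so the bound holds for every $g\in\partial_\delta f_\Pi(0)$. Take $\tau=\sqrt\delta/B$ and $b=\tau a^*$, so that $|b|\le\sqrt\delta$. Comparison with \eqref{eq:star} gives
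\[
\tau\big(F(\Pi)-F^*\big)\le\sqrt\delta\,|g|+C\tau\eta+C\delta .
\]
Division by $\tau$ proves \eqref{eq:pl}.

Proposition~\ref{prop:gold} gives $F(\Pi^{k+1})\le F(\Pi^k)-\delta|g_k|$. By induction, all iterates have $J\le\bar\gamma$. Write $\Delta_k=F(\Pi^k)-F^*$. By \eqref{eq:pl},
\[
\Delta_{k+1}\le(1-\delta/B)\Delta_k+(\delta/B)\,C\big(\eta+B\sqrt\delta\big),
\]
and iterating this inequality completes the proof.
\end{proof}

The residual term can be made arbitrarily small by choosing first $h$ in Lemma~\ref{lem:feat} and then $\delta$. Inequality \eqref{eq:pl} also shows that approximate Goldstein stationarity implies near-optimality for this problem.

\subsection{An implementable variant and its complexity}

The element $g_k$ is hard to compute, so we replace it by a step that needs only cost values:
\begin{equation}\label{eq:prox}
\Pi^{k+1}=\Pi^k\diamond D_{a_k},\qquad
a_k\text{ minimizes }F(\Pi^k\diamond D_a)+C_0|a|^2\text{ over }|a|\le\delta\text{ up to an error }\delta^2 .
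\end{equation}
By Lemma~\ref{lem:star} this subproblem is convex. We use the following consequence of the ellipsoid method \cite[Section 4.3]{gls}. A convex $C$-Lipschitz function with values in $[0,C]$ on a ball of radius $\delta$ in $\R^N$ can be minimized deterministically to accuracy $\delta^2$ from $\mathrm{poly}(N,\log(C/\delta))$ evaluations, each to $\mathrm{poly}(N,\log(C/\delta))$ bits. Apart from the features, the method needs only the bounds $\lambda,\Lambda,\mu,\bar\gamma$.

\begin{thm}\label{thm:zo}
Let $\epsilon\in(0,1)$, $\eta\le c\epsilon$ and $\delta=\min\{c\epsilon/B,\,1/(2\kappa)\}$. Then \eqref{eq:prox} satisfies $F(\Pi^k)\le F^*+\epsilon$ for all
\[
k\ge(B/\delta)\log(2\bar\gamma^2/\epsilon).
\]
Every policy evaluated by the method is robustly stabilizing. The total number of bits of cost information is polynomial in $N$, $B$, $\kappa$, $C$ and $1/\epsilon$.
\end{thm}
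\begin{proof}
Suppose $J(\Pi^k)\le\bar\gamma$. By Lemma~\ref{lem:star}, the policies evaluated at step $k$ have $F\le\bar\gamma^2+C\delta$. Put $\tau=\delta/B$. The point $\tau a^*$ is feasible in \eqref{eq:prox}, so \eqref{eq:star} gives
\[
\Delta_{k+1}\le(1-\tau)\Delta_k+C\tau\eta+C\tau^2+(C_0+1)\delta^2
\le(1-\tau)\Delta_k+C\tau(\eta+B\delta).
\]
For small $c$ the right side is at most $(1-\tau)\Delta_k+\tau\epsilon/2$. By induction $\Delta_k\le\max\{\Delta_0,1\}$, so $J(\Pi^k)\le\bar\gamma$ for all $k$. It follows that $\Delta_k\le(1-\tau)^k\bar\gamma^2+\epsilon/2$. The bit count follows from the quoted bound for one subproblem.
\end{proof}

Taking $h=c\epsilon^2$ in Lemma~\ref{lem:feat} gives a fully model-free result.

\begin{cor}\label{cor:univ}
Given $\Pi^0$ and the bounds $\lambda,\Lambda,\mu,\bar\gamma$, a deterministic method that accesses the plant only through cost values returns a policy with $F\le F^*+\epsilon$. It uses $(C/\epsilon)^{O(n_x+n_u)}$ bits of cost information, and it evaluates only robustly stabilizing policies.
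\end{cor}

This count is polynomial in the number of parameters of one layer. An exhaustive search over those parameters would be exponential in that number.

\begin{rem}[Matching the LMI bound with few parameters]
Suppose a linear gain $K$ and a quadratic function $V_1(x)=x^\tp Px$, with $P\succ0$, satisfy \eqref{eq:diss} at a level $\gamma_1\le J(\Pi^0)$. The computation in Section~\ref{app:cert} shows that $Z(w)=\gamma_1^2(P^{-1}w,KP^{-1}w)$ satisfies Lemma~\ref{lem:cert}(a) with $\gamma_1^2$ in place of $F^*$. No other property of $F^*$ is used in this section. If the map $e$ is available, we may take $D_a=a\,e/(1+\mu)$ with a matrix $a$, measured in the Frobenius norm. Then $N=n_x(n_x+n_u)$, $B=C\sqrt{n_x}$, $\kappa=1$ and $\eta=0$. So $\mathrm{poly}(n_x,n_u,C,1/\epsilon)$ cost evaluations suffice to reach $F\le\gamma_1^2+\epsilon$.
\end{rem}

\section{Examples and a Lower Bound}\label{sec:ex}

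One family of plants shows that nonlinear policies are needed and that the exponential dependence on $n_x$ cannot be avoided. Let $x=(\xi,\zeta)\in\R^{n_x-1}\times\R$, $n_u=1$, $Q=I$ and $R=1$, and consider
\begin{equation}\label{eq:family}
\xi_t=w_t^\xi,\qquad\zeta_t=p_t^\tp\xi_{t-1}+u_{t-1}+w_t^\zeta,\qquad p_t\in\cA .
\end{equation}
Here $\cA$ is a compact convex subset of the unit ball, so we may take $\mu=\sqrt2$. Let $\varphi=(1+\sqrt5)/2$. We use two facts.
\begin{enumerate}
\item[(U)] Suppose $|\pi(\xi)|\le b|\xi|$ and $|p^\tp\xi+\pi(\xi)|\le\beta|\xi|$ for all $\xi$ and all $p\in\cA$. If $\gamma>1$ and $1+b^2+\beta^2\gamma^2/(\gamma^2-1)\le\gamma^2$, then $J(\pi)\le\gamma$. To see this, sum the inequality $(y+w)^2\le y^2\gamma^2/(\gamma^2-1)+\gamma^2w^2$ along a run.
\item[(L)] Suppose a policy answers $x_1=(v,0)$, where $|v|=1$, with an input $u_1$ such that $|p^\tp v+u_1|\ge1$ for some $p\in\cA$. Then $J\ge\varphi$. To see this, take $w_1=(v,0)$ and $w_2=(0,\pm1/\varphi)$ with the appropriate sign. The ratio of cost to energy is at least $(1+\varphi^2)/(1+\varphi^{-2})=\varphi^2$.
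\end{enumerate}
By (U), the zero policy has $J\le\varphi$ for every $\cA$.

\paragraph{Linear gains stop at a suboptimal policy.}
Let $n_x=3$, and let $\cA$ be an equilateral triangle with vertices $p_1,p_2,p_3$ on the unit circle. A linear policy answers $(v,0)$ with $u_1=k^\tp v$ for some $k$. The average of $|p_i+k|^2$ is $1+|k|^2$, so (L) gives $F\ge\varphi^2>2.6$. Thus the zero gain minimizes $J$ over linear gains, and it is Clarke stationary in that class. Now take
\[
\pi(\xi)=-\tfrac12\big(\max_ip_i^\tp\xi+\min_ip_i^\tp\xi\big).
\]
This policy satisfies (U) with $b=1/4$, $\beta=\sqrt3/2$ and $\gamma^2=2.4$. Hence $F^*\le2.4$. By Theorem~\ref{thm:land}, the zero gain has a descent direction in $\cP_1$.

\paragraph{The exponent must grow with the dimension.}
The following construction is the usual packing of convex bodies by caps \cite{bronshtein}.

\begin{thm}\label{thm:low}
Let $n_x\ge3$ and $0<\epsilon\le1/8$. Suppose a deterministic algorithm returns a policy with $F\le F^*+\epsilon$ for every plant of the form \eqref{eq:family}. Then, on some such plant, it receives at least $c_{n_x}\epsilon^{-(n_x-2)/2}$ bits of information about the plant, where $c_{n_x}>0$ depends only on $n_x$.
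\end{thm}
\begin{proof}
Put $\theta=2\epsilon$. Choose a maximal set of unit vectors $v_1,\dots,v_H\in\R^{n_x-1}$ with $|v_i\pm v_j|\ge4\sqrt\theta$ for $i\ne j$. The caps of radius $4\sqrt\theta$ around the points $\pm v_i$ cover the sphere, so $H\ge c_{n_x}\epsilon^{-(n_x-2)/2}$. For $s\in\{\pm1\}^H$, let $\cA_s$ be the convex hull of the points $s_iv_i$ and the ball of radius $1-2\theta$.

A unit vector $\xi$ satisfies $|v_i^\tp\xi|>1-2\theta$ for at most one $i$, since this inequality places $\xi$ at distance less than $2\sqrt\theta$ from $v_i$ or $-v_i$. So the interval $\{p^\tp\xi:p\in\cA_s\}$ has one endpoint of modulus $1-2\theta$ and the other, of opposite sign, of modulus at most $1$. Let $-\pi(\xi)$ be its midpoint, extended homogeneously. Then (U) applies with $b=\theta$ and $\beta=1-\theta$. For $\gamma^2=\varphi^2-\theta$ and $\theta\le1/4$, we have $\gamma^2/(\gamma^2-1)\le\varphi+\theta/2$ and
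\[
1+\theta^2+(1-\theta)^2(\varphi+\theta/2)\le\varphi^2-\theta\big(2\varphi-\tfrac12-\varphi^2\theta\big)\le\gamma^2 .
\]
Hence $F^*\le\varphi^2-2\epsilon$ for every $s$, and an $\epsilon$-optimal policy has $J<\varphi$.

Suppose $s_i\ne s'_i$. One of the sets $\cA_s,\cA_{s'}$ contains $v_i$ and the other contains $-v_i$. Any answer $u_1$ to $x_1=(v_i,0)$ has $\max\{|u_1+1|,|u_1-1|\}\ge1$. By (L), no policy is $\epsilon$-optimal for both plants. The algorithm therefore has at least $2^H$ different outputs, and it must receive at least $H$ bits in the worst case.
\end{proof}

For one input and fixed $n_x\ge3$, Corollary~\ref{cor:univ} and Theorem~\ref{thm:low} show that the deterministic information complexity is $\epsilon^{-\Theta(n_x)}$ as $\epsilon\to0$.

\section{Conclusions and Future Work}

We have shown that state-feedback $\Hinf$ synthesis keeps a benign landscape under arbitrary time-varying model uncertainty, provided that the policy may be nonlinear. A local search that uses only cost values then reaches the optimum over all causal controllers, and the exponent in its complexity has the right order in the state dimension.

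Some questions remain open. Our algorithms add $n_x+n_u$ memory variables per iteration, and we have not proved unconditional convergence of a descent method that stays within static policies. We count cost evaluations, and not the work or the number of trajectories needed to produce them. The constant in the exponent is not determined. Output feedback, time-invariant uncertainty, and optimal synthesis for one specific nonlinear plant are not covered by our arguments.

\clearpage
\appendix
\begin{center}{\Large\bf Supplementary Material}\end{center}
\numberwithin{equation}{section}

\section{Detailed Proofs of the Landscape Results}

\subsection{Proof of Lemma \ref{lem:cert}}\label{app:cert}

\textbf{Step 1: A convex storage function.} Fix $\gamma>J^*$. The \emph{supply} of a run of length $T$ is
\[
\gamma^2\norm w^2-\sum_{t<T}\ell(z_t).
\]
Let $S(x)$ be the infimum of the supply over all policies with $J\le\gamma$ and all their runs with $x_T=x$. Such a supply is at least $\ell(z_T)$, and runs of length one have supply $\gamma^2|x_1|^2$. Hence $\lambda|x|^2\le S(x)\le\gamma^2|x|^2$. The rescaled policy $\beta\,\Pi(\cdot/\beta)$, with $\beta>0$, has the same cost as $\Pi$, so $S$ is $2$-homogeneous. Let $V$ be the greatest convex minorant of $S$. It is $2$-homogeneous and obeys the same two bounds. Define
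\[
G(z)=\ell(z)+\sup_{M\in\cM,\ w}\big\{V(Mz+w)-\gamma^2|w|^2\big\}\in[0,\infty].
\]
The function $G-\ell$ is nonnegative, convex, lower semicontinuous and $2$-homogeneous, and $G(0)=0$.

Take any run in the definition of $S(x)$ and extend it by one step $(M,w)$. This shows that $V(Mz_T+w)$ is at most the original supply plus $\gamma^2|w|^2-\ell(z_T)$. So $G(z_T)$ is at most the original supply, and $\min_uG(x,u)\le S(x)$. The left side is convex in $x$, and therefore
\begin{equation}\label{eq:bell}
\min_uG(x,u)\le V(x).
\end{equation}

\textbf{Step 2: Part (b).} Given $\gamma_1>J^*$, choose $\gamma\in(J^*,\gamma_1)$. Let $G_1\le G$ be defined like $G$, with the same $V$ but with $\gamma_1$ in the supremum. Since $V\le\gamma^2|\cdot|^2$, the function $G_1$ is finite. It is strongly convex, and hence continuous. So $\pi_1(x)=\argmin_uG_1(x,u)$ is continuous and homogeneous. By \eqref{eq:bell} we have $G_1(x,\pi_1(x))\le V(x)$, which is \eqref{eq:diss} with $V_1=V$.

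\textbf{Step 3: Part (a).} Put
\[
Y(w)=\max_z\{2\gamma^2w^\tp z^x-G(z)\},
\]
and let $Z_\gamma(w)$ be the maximizer. Since $G-\lambda|\cdot|^2$ is convex, $Z_\gamma$ is well defined and Lipschitz with constant $\gamma^2/\lambda$. It is also homogeneous. By \eqref{eq:bell}, $V(y)\ge2\gamma^2w^\tp y-Y(w)$ for all $y$ and $w$. Taking $y=Mz+w$ in the definition of $G$ gives
\begin{equation}\label{eq:dual}
G(z)\ge\ell(z)+2\gamma^2w^\tp Mz+\gamma^2|w|^2-Y(w)\qquad\text{for all }z,\ w\text{ and }M\in\cM.
\end{equation}
Let $z'_t=Z_\gamma(w_t)=(x_t',u_t')$ and $z'_0=0$. Then $G(z'_t)=2\gamma^2w_t^\tp x'_t-Y(w_t)$ for $t\ge1$. Apply \eqref{eq:dual} to $(z'_{t-1},w_t,M_t)$ for $t=1,\dots,T$, and add the inequality $G(z'_T)\ge\ell(z'_T)$. The terms $Y(w_t)$ cancel, and we are left with
\[
2\gamma^2\sum_{t=1}^Tw_t^\tp(x'_t-M_tz'_{t-1})\ge\ell(z')+\gamma^2\norm w^2 .
\]
By the Arzel\`a--Ascoli theorem, $Z_\gamma$ converges locally uniformly along some sequence $\gamma\downarrow J^*$. The limit $Z$ has the required properties. \qed

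\subsection{The storage function of a static policy}\label{app:storage}

Let $\pi\in\cP$ and $\gamma=J(\pi)\le\bar\gamma$, and write $z(x)=(x,\pi(x))$. In Sections~\ref{app:storage}--\ref{app:graph}, $V(x)$ denotes the infimum of the supply over the runs of $\pi$ that end at $x$. As above, $V$ is $2$-homogeneous and
\begin{equation}\label{eq:Vb}
\ell(z(x))\le V(x)\le\gamma^2|x|^2 .
\end{equation}
Extending runs by one step shows that, for all $x$, $y$ and $M\in\cM$,
\begin{equation}\label{eq:slack}
\sigma(x,M,y):=V(x)-\ell(z(x))+\gamma^2|y-Mz(x)|^2-V(y)\ge0 .
\end{equation}
Fix the earlier states and all the matrices of a run. Its supply, as a function of the final state $x$, is then $\gamma^2|x|^2$ plus an affine function. So $U(x)=\gamma^2|x|^2-V(x)$ is convex, and $0\le U(x)\le\gamma^2|x|^2$. Comparing $U(x)$ with the values of $U$ at distance $|x|$ shows that the subgradients of $U$ at $x$ have norm at most $4\gamma^2|x|$. Hence
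\begin{equation}\label{eq:Vlip}
|V(x)-V(y)|\le6\gamma^2\max\{|x|,|y|\}\,|x-y| .
\end{equation}

\subsection{Proof of Lemma \ref{lem:est}}\label{app:est}

In this proof $C_\pi$ may depend on $\pi$ and on the dimensions, but not on $r$ or on the run. Since $\pi\in\cP_1$, there is a function $\omega$ as in the statement such that
\begin{equation}\label{eq:mod}
|z(x+h)+z(x-h)-2z(x)|\le\omega(r)|h|\qquad\text{whenever }|h|=r|x|.
\end{equation}
Let $b_1,\dots,b_{n_x}$ be the standard basis. For $x\ne0$ define
\[
\widetilde W_i(x)=\frac{V(x+r|x|b_i)-V(x-r|x|b_i)}{4\gamma^2r|x|}.
\]
Let $W(x)$ be the projection of $\widetilde W(x)$ onto the ball of radius $|x|$, and put $W(0)=0$. Then $W$ is continuous and homogeneous, and $\norm W_\infty\le1$.

Fix a run and extend it by one step with $w_{T+1}=0$. Put $\sigma_t=\sigma(x_{t-1},M_t,x_t)$ for $1\le t\le T+1$. The sum of these terms telescopes:
\begin{equation}\label{eq:sum}
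\sum_{t=1}^{T+1}\sigma_t=\gamma^2\norm w^2-\ell(z)-V(x_{T+1})\le\big(\gamma^2-\Phi_\rho(0)\big)\norm w^2 .
\end{equation}
By \eqref{eq:Vb} we have $\sigma_t\ge\gamma^2(|w_t|^2-|x_t|^2)$. So $w_t$ is within $\sqrt{\sigma_t}/\gamma$ of the ball of radius $|x_t|$. For $x_t\ne0$ this gives
\begin{equation}\label{eq:two}
|W(x_t)-w_t|\le\min\big\{2|x_t|,\ |\widetilde W(x_t)-w_t|\big\}+\sqrt{\sigma_t}/\gamma ,
\end{equation}
and the bound with $2|x_t|$ also holds when $x_t=0$.

Fix $t\le T$ with $x_t\ne0$, put $h=r|x_t|b_i$, and set
\[
a_\pm=V(x_t\pm h)-V(x_t)\mp2\gamma^2w_t^\tp h .
\]
\emph{The preceding transition.} The inequality $\sigma(x_{t-1},M_t,x_t\pm h)\ge0$ says that
\[
a_\pm\le\Gamma_1:=\sigma_t+\gamma^2|h|^2 .
\]
\emph{The following transition.} Let $\psi(z)=\ell(z)-\gamma^2|x_{t+1}-M_{t+1}z|^2$. The inequality $\sigma(x_t\pm h,M_{t+1},x_{t+1})\ge0$ says that
\[
V(x_t\pm h)-V(x_t)\ge\psi(z(x_t\pm h))-\psi(z_t)-\sigma_{t+1}.
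\]
The function $\psi$ is quadratic with Hessian bounded by $C$, and $|\nabla\psi(z_t)|\le C_\pi(|x_t|+|w_{t+1}|)$. Add the inequalities for the two signs, and use \eqref{eq:mod}, the Lipschitz property of $\pi$, and $r\le\omega(r)$. The result is
\[
a_++a_-\ge-\Gamma_2,\qquad\Gamma_2:=2\sigma_{t+1}+C_\pi\,\omega(r)|h|\big(|x_t|+|w_{t+1}|\big).
\]
Therefore $-\Gamma_1-\Gamma_2\le a_\pm\le\Gamma_1$, and $|a_+-a_-|\le2\Gamma_1+\Gamma_2$. The $i$th entry of $\widetilde W(x_t)-w_t$ equals $(a_+-a_-)/(4\gamma^2|h|)$. Hence
\begin{equation}\label{eq:fd}
|\widetilde W(x_t)-w_t|\le C_\pi\Big(\frac{\sigma_t+\sigma_{t+1}}{r|x_t|}+\omega(r)\big(|x_t|+|w_{t+1}|\big)\Big).
\end{equation}

If $\sigma_t+\sigma_{t+1}<|x_t|^2$, insert \eqref{eq:fd} into \eqref{eq:two}. Otherwise use the term $2|x_t|$ in \eqref{eq:two}. In both cases,
\[
|W(x_t)-w_t|\le C_\pi\Big(r^{-1}\sqrt{\sigma_t+\sigma_{t+1}}+\omega(r)\big(|x_t|+|w_{t+1}|\big)\Big).
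\]
Take $\ell_2$ norms over $t$, and apply \eqref{eq:sum} and $\norm x\le C\norm w$. \qed

\subsection{Proof of Lemma \ref{lem:graph}}\label{app:graph}

Let $V$ be as in Section~\ref{app:storage}, and take $(V_1,\pi_1)$ from Lemma~\ref{lem:cert}(b). Define
\[
V_\tau(y)=\min\big\{(1-\tau)V(x)+\tau V_1(x'):\ (1-\tau)x+\tau x'=y\big\}.
\]
The minimum is attained because $V$ and $V_1$ are continuous and coercive. Choose a minimizer $(x,x')$ for each unit vector $y$, and extend the choice homogeneously. Put
\[
\pi_\tau(y)=(1-\tau)\pi(x)+\tau\pi_1(x'),\qquad z_\tau=(y,\pi_\tau(y))=(1-\tau)z(x)+\tau z_1(x').
\]
For any $M$ and $w$, the point $Mz_\tau+w$ is the corresponding convex combination of $Mz(x)+w$ and $Mz_1(x')+w$. The convexity of $\ell$, together with \eqref{eq:slack} and \eqref{eq:diss}, gives
\[
\ell(z_\tau)+V_\tau(Mz_\tau+w)\le V_\tau(y)+\big((1-\tau)\gamma^2+\tau\gamma_1^2\big)|w|^2 .
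\]
Since $V_\tau\ge0$ and $V_\tau(0)=0$, summing along a run proves the bound on $F(\pi_\tau)$.

It remains to bound the displacement. Compare the minimizer with the feasible pair $(y,y)$. First, $(1-\tau)\lambda|x|^2\le V_\tau(y)\le\gamma^2|y|^2$, so $|x|\le C|y|$. Second, by \eqref{eq:Vlip} and $(1-\tau)|x-y|=\tau|x'-y|$,
\[
\tau\lambda|x'|^2\le\tau V_1(y)+(1-\tau)\big(V(y)-V(x)\big)\le C\tau|y|^2+C\tau|y|\,|x'-y| .
\]
So $|x'|\le C|y|$, and hence $|x-y|\le C\tau|y|$. By \eqref{eq:Vb} and \eqref{eq:diss}, both $\norm\pi_\infty$ and $\norm{\pi_1}_\infty$ are at most $C$. Therefore $|\pi_\tau(y)-\pi(x)|=\tau|\pi_1(x')-\pi(x)|\le C\tau|y|$. \qed

\section{Construction of the Features: Proof of Lemma \ref{lem:feat}}\label{app:feat}

\textbf{Step 1: Regularity of $e$.} The map $e$ is homogeneous and $1$-Lipschitz in $x$. We have $|e(z,x)|\le1+\mu$ when $|z|,|x|\le1$. Fix $|x|,|z|,|z'|\le1$, and let $y$ and $y'$ be the projections of $x$ onto $\cM z$ and $\cM z'$. The Hausdorff distance between these two sets is at most $\mu|z-z'|$. The variational inequalities for the two projections therefore give
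\[
(x-y)^\tp(y'-y)\le(1+\mu)\mu|z-z'|,\qquad(x-y')^\tp(y-y')\le(1+\mu)\mu|z-z'| .
\]
Adding them yields $|y-y'|^2\le C|z-z'|$. Since $Z$ is Lipschitz, it follows that
\begin{equation}\label{eq:holder}
|Z(e(v))-Z(e(v'))|\le C|v-v'|^{1/2}\qquad\text{for unit vectors }v,v'\in\R^{2n_x+n_u}.
\end{equation}

\textbf{Step 2: The family.} Let $v_1,\dots,v_{N_0}$ be a maximal $h$-separated subset of the unit sphere of $\R^{2n_x+n_u}$. A volume comparison gives $N_0\le(3/h)^{2n_x+n_u}$. On the sphere put
\[
\chi_j(v)=\max\{2h-|v-v_j|,0\},\qquad\phi_j=\chi_j\Big/\sum_i\chi_i .
\]
By maximality, $\sum_i\chi_i\ge h$. For $a=(a_1,\dots,a_{N_0})$ with $a_j\in\R^{n_x+n_u}$, define $D_a(0)=0$ and
\[
D_a(v)=|v|\sum_j\phi_j(v/|v|)\,a_j .
\]
Then $\norm{D_a}_\infty\le|a|$. Each $\chi_j$ is $1$-Lipschitz, so $\sum_j|\phi_j(v)-\phi_j(v')|\le2N_0|v-v'|/h$ on the sphere. For $|v|\ge|v'|>0$ we have $|v'|\,\big|v/|v|-v'/|v'|\big|\le|v-v'|$. Hence $D_a$ is Lipschitz with constant $(1+2N_0/h)|a|\le3N_0|a|/h$.

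Finally, take $a_j^*=Z(e(v_j))$, so that $|a^*|\le C\sqrt{N_0}$. Since $\phi_j(v)>0$ only when $|v-v_j|<2h$, inequality \eqref{eq:holder} gives $\norm{D_{a^*}-Z\circ e}_\infty\le C\sqrt h$. \qed

\end{document}
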